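\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On the Size of Chromatic Delaunay Mosaics\\ for Dense Sets Beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subseteq\R^d$ be a finite set with spread $\Delta$, colored with a constant number of colors.
Biswas, Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian proved that for $d=2$ the chromatic Delaunay mosaic has size $O(\Delta^2)$, which is linear for dense sets, and they asked about higher dimensions.
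We prove that the worst-case size for two colors in $\R^3$ is $\Theta(\Delta^{7/2})$, or $\Theta(n^{7/6})$ for dense sets of $n$ points.
For one color in $\R^4$ it is $\Theta(\Delta^5)$, and Erickson's conjectured bound of $O(\Delta^d)$ for ordinary Delaunay mosaics fails in every dimension $d\geq 4$.
For $d$ or more colors in $\R^d$, we determine the exponent of $\Delta$ up to a term of lower order: it is $d^2/2+O(d)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Chromatic Delaunay mosaics record how several populations of points, such as the cell types in a tissue, are placed relative to each other.
Whether they can be computed for a given data set depends on their \emph{size}, the number of cells.
In such data the points cannot come arbitrarily close to each other, while their colors may be far from random.
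It is therefore natural to ask for bounds that hold for every coloring and depend on the \emph{spread}, $\Delta$, which is the largest distance between two points divided by the smallest.
A set of $n$ points in $\R^d$ is \emph{dense} if $\Delta=O(n^{1/d})$.

\medskip
The mosaic was introduced for two colors by Reani and Bobrowski \cite{ReBo} and for $s+1$ colors by Biswas, Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian \cite{BCDES}.
The latter authors bound the expected size for random colorings in all dimensions.
Their bound for arbitrary colorings is $O(\Delta^2)$ and is limited to the plane \cite[Theorem 4.7]{BCDES}, and they ask whether some notion of density gives linear size in higher dimensions.
For a single color, Erickson \cite{Eri03,Eri05} proved that the worst-case size in $\R^3$ is $\Theta(\Delta^3)$, and he conjectured $O(\Delta^d)$ in $\R^d$.
For two or more colors in dimension $d\geq3$, the only earlier bounds we know ignore the spread.
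They follow from the Upper Bound Theorem and its relatives for Minkowski sums \cite{Sei95,Wei12}, and amount to $O(\Delta^{6})$ for two colors in $\R^3$ and to $O(\Delta^{d^2})$ for many colors in $\R^d$.
Treating $d$ and $s$ as constants, we prove the following:
\begin{itemize}
  \item for two colors in $\R^3$, the worst-case size is $\Theta(\Delta^{7/2})$;
  \item for one color in $\R^4$, the worst-case size is $\Theta(\Delta^5)$, and in $\R^d$ it is $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$, so Erickson's conjecture is false for all $d\geq4$;
  \item for $d$ or more colors in $\R^d$, the worst-case size is $\Delta^{d^2/2+O(d)}$;
  \item for weighted points, the overlay of $k\leq d$ tessellations has $\Theta(\Delta^{kd-\binom k2})$ regions in the worst case.
\end{itemize}
The lower bounds on the size are attained by dense sets, so the linear bound in the plane extends to no higher dimension, even for two colors.
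Table~\ref{tbl:1} lists the exponents.
We do not determine them for all $d$ and $s$; the first remaining gap is for three colors in $\R^3$.

\begin{table}[hbt]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{ll||cc|l}
    dimension & colors & lower & upper & source \\ \hline\hline
    $d=2$ & $\geq1$ & $2$ & $2$ & \cite{BCDES} \\
    $d=3$ & $1$ & $3$ & $3$ & \cite{Eri03,Eri05} \\ \hline
    $d=3$ & $2$ & $7/2$ & $7/2$ & Theorems \ref{thm:upper}, \ref{thm:two} \\
    $d=3$ & $\geq3$ & $4$ & $9/2$ & Theorems \ref{thm:upper}, \ref{thm:many} \\
    $d=4$ & $1$ & $5$ & $5$ & Theorems \ref{thm:upper}, \ref{thm:one} \\
    $d\geq4$ & $s+1$ & $\lfloor d^2/4\rfloor+1$ & $kd-\binom k2-2$ & Theorems \ref{thm:upper}, \ref{thm:one} \\
    $d\geq4$ & $\geq d$ & $\binom d2+1$ & $\binom d2+d-2$ & Theorems \ref{thm:upper}, \ref{thm:many}
  \end{tabular}
  \caption{Bounds on the exponent of $\Delta$ in the worst-case size, with $k=\min\{d,\lceil(d+s)/2\rceil\}$.}
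  \label{tbl:1}
\end{table}

Two ideas are adapted from Erickson.
He proves that the Delaunay edges through a common pixel lie in a slab \cite{Eri05}, and Lemma~\ref{lem:groupsize} rests on a slab of the same kind, obtained by a different argument.
His helix \cite{Eri03} is the model for the constructions in Sections~\ref{sec:4.3} and \ref{sec:4.4}.
The rapidly growing heights in Section~\ref{sec:4} are those of lexicographic triangulations \cite{Lee91}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:2} reduces the problem to counting regions in overlays.
Section~\ref{sec:3} proves the upper bounds.
Section~\ref{sec:4} constructs the examples for the lower bounds.
Section~\ref{sec:5} lists the questions that remain.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $X\lesssim Y$ for $X=O(Y)$, with a constant that depends only on the dimension and the number of colors, and $X\approx Y$ if also $Y\lesssim X$.
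The closed unit ball is $\B$, and a \emph{$j$-disk} is a $j$-dimensional closed ball.

\subsection{Mosaics and Overlays}
\label{sec:2.1}

Let $\chi\colon A\to\{0,1,\ldots,s\}$ be a coloring of a finite set $A\subseteq\R^d$, and let $u_0,\ldots,u_s$ be the vertices of a regular simplex in $\R^s$.
The \emph{chromatic Delaunay mosaic}, $\Del(\chi)$, is the Delaunay mosaic of $A'=\{(u_{\chi(a)},a)\mid a\in A\}\subseteq\R^{s+d}$.
It contains the Delaunay mosaic of each color class.
Furthermore, if a point $x\in\R^d$ has a unique nearest point in each of several color classes, then these nearest points span a simplex of $\Del(\chi)$; see \cite[Section 3]{BCDES} for both facts.

Given a finite set $P\subseteq\R^d$ with \emph{heights} $h\colon P\to\R$, the \emph{domain} of $p\in P$ consists of the points $x$ for which $p$ maximizes $\ip px-h(p)$.
The domains form a \emph{weighted Voronoi tessellation}, and the unweighted one is the case $h(p)=|p|^2/2$.
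In either case, the domains of $p$ and $q$ are separated by a hyperplane normal to $p-q$.
A \emph{region} in the overlay of $k$ tessellations is an intersection of $k$ domains, one from each, that has non-empty interior.

Let $N_k=N_k(\Delta)$ be the maximum number of regions in the overlay of the Voronoi tessellations of $P_1,\ldots,P_k\subseteq\R^d$, assuming that distances within each $P_j$ are at least $1$ and the union has diameter at most $\Delta$.
Let $W_k\geq N_k$ be the same maximum for weighted tessellations.
Both are non-decreasing in $k$, and $W_1\lesssim\Delta^d$.

\subsection{From Cells to Regions}
\label{sec:2.2}

We use a standard consequence of Helly's theorem, which appears for example in \cite{Weg75}.

\begin{lemma}[Lexicographic Maximum]
  \label{lem:lex}
  If finitely many compact convex sets in $\R^m$, $m\geq1$, have a common point, then the lexicographic maximum of their intersection is also that of the intersection of at most $m$ of them.
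\end{lemma}
\begin{proof}
  The lexicographically larger points form a convex set that misses the intersection.
  By Helly's theorem, it misses the intersection of at most $m$ of the sets.
\end{proof}

\begin{lemma}[Cells and Regions]
  \label{lem:reduction}
  If $A\subseteq\R^d$ has spread at most $\Delta$, then $\Del(\chi)$ has $O(N_k(2\Delta))$ cells, with $k=\min\{d,\lceil(d+s)/2\rceil\}$.
  For every $j$, it has $O(N_j(\Delta))$ simplices with $j$ vertices.
\end{lemma}
\begin{proof}
  We begin with the second claim.
  Fix a sequence of colors, $c_1,\ldots,c_j$.
  Give each point of $A$ a random label from $1$ to $j$, and let $P_i$ be the set of points with color $c_i$ and label $i$.
  Consider a simplex with vertices $a_1,\ldots,a_j$ of colors $c_1,\ldots,c_j$.
  There is a sphere through its vertices with all other points of $A'$ outside; let $x$ be the projection of the center to $\R^d$.
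  With probability $j^{-j}$, each $a_i$ gets label $i$.
  In this case $a_i$ is the unique point of $P_i$ nearest to $x$, so the domains of the $a_i$ meet in a region.
  There are thus at most $j^jN_j$ such simplices for each sequence of colors.

  For the first claim, we may assume that all colors are used and $\#A>d+s$.
  We may also assume general position.
  Indeed, the cells of $\Del(\chi)$ are the bounded faces of a polyhedron, which a projective map turns into a polytope with at most a constant times as many faces, and the face numbers of polytopes are lower semicontinuous \cite[Section 5.3]{Gru03}.
  A sufficiently small perturbation of $A$ therefore loses at most a constant factor and keeps the spread below $2\Delta$.

  We now follow Seidel \cite{Sei95}.
  Every vertex of the Voronoi tessellation of $A'$ has $d+s+1$ edges.
  With respect to a generic linear function, at least half but not all of them go up, or at least half but not all go down.
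  The vertex is the lowest or the highest point of the cell spanned by these edges, and this cell is dual to a simplex with at most $m=\lceil(d+s)/2\rceil$ vertices.
  So $\Del(\chi)$ has $O(N_m)$ simplices of dimension $d+s$, and all other cells are their faces.

  It remains to see that $N_m\lesssim N_d$ if $m>d$.
  Intersect all domains with a large cube and move their facets slightly inward, so that no region disappears.
  The lexicographic maximum of a shrunken region identifies the region, and by Lemma~\ref{lem:lex} it is determined by at most $d$ of the domains.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Regions}
\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The upper bounds have two ingredients.
The first bounds $N_k$ in terms of $N_{k-1}$ and uses only convexity.
The second is a sharp bound on $N_2$ and uses the empty spheres.

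\subsection{Each Further Color Costs Less Than the One Before}
\label{sec:3.1}

Fix $2\leq k\leq d$.
We show that among $k$ convex polytopes with a common interior point, there is one that nearly contains a $(k-1)$-disk whose size and approximate position can be read off the others.

Let $\mathcal D$ be a finite set of unit $(k-1)$-disks centered at the origin such that every such disk is within Hausdorff distance $\frac13$ of a member.
For $D\in\mathcal D$, we say that a convex set $V$ \emph{holds} the disk $z+tD$ if $z+tD\subseteq V+\frac t3\B$.
The pairs $(z,t)$ with $t\geq0$ for which this is true form a convex set.
Let $\mathcal U$ be a finite set of linear subspaces of dimension $d-k+2$ such that for every linear subspace $E$ of dimension $k-2$, some $U\in\mathcal U$ satisfies $|v|\leq2\operatorname{dist}(v,E)$ for all $v\in U$.
Both finite sets exist by compactness.

\begin{lemma}[Omitting One Polytope]
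  \label{lem:omit}
  There is a rule that assigns to any $k-1$ convex polytopes in $\R^d$ a list of $O(1)$ pairs $(o,t)$, with $o\in\R^d$ and $t>0$, and has the following property.
  If $V_1,\ldots,V_k$ have a common interior point, then some $V_i$ holds a disk $z+tD$ with $|z-o|\lesssim t$, in which $(o,t)$ is on the list of the other $k-1$ polytopes.
\end{lemma}
\begin{proof}
  Set $c=1/(10d)$, $\kappa=20dk$, and $K=40d^2k$, and let $x$ be a common interior point.

  \medskip\noindent\textsc{Step 1: the scale.}
  For $\varepsilon>0$, let $V_j(\varepsilon)$ be the set of points in $V_j$ at distance at most $\varepsilon$ from each of $V_1,\ldots,V_k$.
  The statement that every $V_j(\varepsilon)$ contains a $(k-1)$-disk of radius $c\varepsilon$ is true for small $\varepsilon$ and false for large $\varepsilon$.
  Choose $\varepsilon$ so that it is true for $\varepsilon/8$ and false for $\varepsilon$, and reindex so that $V_1(\varepsilon)$ contains no such disk.
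  By John's theorem \cite{Joh48}, a convex body lies between an ellipsoid and its concentric $d$-fold dilate.
  Hence $V_1(\varepsilon)$ lies within distance $dc\varepsilon$ of a $(k-2)$-plane.
  So there is $U\in\mathcal U$ such that
  \begin{equation}
    \label{eqn:thin}
    |y-y'|\leq4dc\varepsilon<\varepsilon/2\quad\text{whenever } y,y'\in V_1(\varepsilon)\text{ and } y-y'\in U.
  \end{equation}
  Let $z_l$ be the center of a disk of radius $c\varepsilon/8$ in $V_l(\varepsilon/8)$, and let $z_{lj}$ be the point of $V_j$ nearest to $z_l$.
  By convexity, $V_j$ contains a $(k-1)$-disk of radius $\mu=c\varepsilon/(8k)$ centered at $\bar z_j=\frac1k\sum_l z_{lj}$.
  Hence $V_j$ holds $\bar z_j+\mu D_j$ for some $D_j\in\mathcal D$.
  Each $\bar z_j$ is within $\varepsilon/8$ of the average of the $z_l$, so $|\bar z_j-\bar z_1|\leq\varepsilon/4=\kappa\mu$.

  \medskip\noindent\textsc{Step 2: a convex program.}
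  Let $\pi\colon\R^d\to\R^{k-2}$ be the projection along $U$.
  For $p\in\pi(V_1)$, let $g(p)$ be the sum of the widths of the fiber $V_1\cap\pi^{-1}(p)$ in the directions of an orthonormal basis of $U$.
  The function $g$ is concave and upper semicontinuous, and it lies between the diameter of the fiber and $d$ times that diameter.
  Define $k$ compact convex sets in $\R^{k-1}$:
  \begin{align*}
    C_1&=\{(t,p)\mid p\in\pi(V_1),\ 0\leq Kt\leq g(p)\},\\
    C_j&=\{(t,\pi(y))\mid t\geq0,\ y\in V_1,\ V_j\text{ holds } z+tD_j\text{ for some } z\text{ with }|z-y|\leq\kappa t\},
  \end{align*}
  for $2\leq j\leq k$.
  All of them contain $(0,\pi(x))$, and all but possibly $C_1$ contain $q=(\mu,\pi(\bar z_1))$.

  We claim that every point of $C_1\cap\ldots\cap C_k$ has $t<\mu$.
  Otherwise, by convexity, the intersection contains a point $(\mu,p)$.
  The fiber $\Phi$ over $p$ has diameter at least $K\mu/d=\varepsilon/2$, and for each $j$ it contains a point at distance at most $2\kappa\mu=\varepsilon/2$ from $V_j$.
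  Shrink $\Phi$ toward $\bar z_1$ until its diameter is $\varepsilon/2$.
  The result is a subset of $V_1$ parallel to $U$.
  Since the distance to $V_j$ is a convex function and at most $\varepsilon/4$ at $\bar z_1$, this subset still contains a point within $\varepsilon/2$ of each $V_j$.
  It is thus contained in $V_1(\varepsilon)$, which contradicts \eqref{eqn:thin}.

  \medskip\noindent\textsc{Step 3: the omitted polytope.}
  Let $(t,p)$ be the lexicographic maximum of $C_1\cap\ldots\cap C_k$.
  We have $Kt=g(p)$, for otherwise a short step toward $q$ would stay in all sets and increase $t$.
  The same step from $(0,\pi(x))$, where $g$ is positive, shows $t>0$.
  By Lemma~\ref{lem:lex}, $(t,p)$ remains the maximum if we omit a suitable set $C_i$, and $i\neq1$ because $q$ is larger.
  Let $o$ be the lexicographic maximum of the fiber over $p$.
  This fiber has diameter at most $Kt$, and $(t,p)\in C_i$, so $V_i$ holds a disk $z+tD_i$ with $|z-o|\leq(K+\kappa)t$.

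  The pair $(o,t)$ depends only on the $V_j$ with $j\neq i$ and on the choices of $V_1$ among them, of $U$, and of the $D_j$.
  The rule lists the outcomes of all these $O(1)$ choices.
\end{proof}

\begin{theorem}[Adding a Color]
  \label{thm:step}
  For $2\leq k\leq d$, we have $N_k\lesssim\Delta^{d-k+1}N_{k-1}$ and $W_k\lesssim\Delta^{d-k+1}W_{k-1}$.
\end{theorem}
\begin{proof}
  Intersect all domains with a cube whose interior meets all regions.
  Lemma~\ref{lem:omit} charges each region to an index $i$, a region in the overlay of the other $k-1$ tessellations, a pair $(o,t)$ on the list of that region, and a disk $D\in\mathcal D$.
  Fix these data.
  It suffices to show that only $O(\Delta^{d-k+1})$ points $a\in P_i$ have a domain that holds a disk $z_a+tD$ with $|z_a-o|\lesssim t$.

  Split these points into $O(1)$ classes such that $|z_a-z_b|\leq t/3$ within each class.
  For $a\neq b$ in one class, let $\nu=(a-b)/|a-b|$, and choose $\theta$ such that $\ip\nu y\geq\theta$ on the domain of $a$ and $\ip\nu y\leq\theta$ on that of $b$.
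  For every $v\in D$,
  \[
    \ip\nu{z_a-tv}\geq\theta-t/3\quad\text{and}\quad\ip\nu{z_b+tv}\leq\theta+t/3,
  \]
  which gives $\ip\nu v\leq1/2$.
  The projections of $a$ and $b$ to the orthogonal complement of $D$ are therefore at distance at least $1/2$.
  This complement has dimension $d-k+1$, so a class has $O(\Delta^{d-k+1})$ points.
\end{proof}

\subsection{Two Colors Have Few Regions}
\label{sec:3.2}

Let $d\geq3$, and set $e=1/2$ if $d=3$ and $e=d-3$ if $d\geq4$.
Our goal is $N_2\lesssim\Delta^{d+e}$.
We first sort the regions into groups, according to the shape of a triangle, and then count within each group.

Let $P$ and $Q$ be two sets as in the definition of $N_2$, with $0\in P\cup Q$ and $\Delta\geq2$.
Represent each region by a \emph{triple} $F=(a,b,x)$, in which $x$ is an interior point and $a\in P$, $b\in Q$ are the points nearest to $x$.
Write $r=|a-x|$ and $t=|b-x|$, and assume $r\geq t$ by symmetry.
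Triples with $r<1$ have $|a-b|<2$, so there are $O(\Delta^d)$ of them, and we assume $r\geq1$.
Define
\[
  u=(a-x)/r,\qquad R=\min\{r,\Delta\},\qquad T=\min\{t,\Delta\}.
\]
For a vector $w$, write $w_u=\ip wu$.
Decompose $b-x=\tau u+b^\perp$ with $b^\perp$ orthogonal to $u$, and let $\ell$ be the largest power of two that does not exceed $\max\{1,|b^\perp|\}$.
Note that $|a-b|\leq2R$ and $|b^\perp|\leq T\leq R$.
Thus $\ell\leq R$, and $\ell\leq T$ if $\ell\geq2$.

Lift each point $p$ to $\hat p=(p,|p|^2/(2\Delta))\in\R^{d+1}$, and represent $x$ by the unit vector $L=(x,-\Delta)/M$, with $M=(|x|^2+\Delta^2)^{1/2}\approx\Delta r/R$.
Since $2M\ip{\hat p}L=|x|^2-|p-x|^2$, the points $\hat a$ and $\hat b$ are the unique maximizers of $L$ in $\hat P$ and $\hat Q$.
The point $y=\hat a+\Delta L$ lies on the boundary, $S$, of $\conv\hat P+\Delta\B$, which has area $O(\Delta^d)$.
We use primes for the quantities of a second triple.
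As in Minty's parametrization of monotone maps \cite{Min62}, the inequality $\ip{\hat a'-\hat a}{L'-L}\geq0$ implies
\begin{equation}
  \label{eqn:minty}
  |\hat a'-\hat a|\leq|y'-y|\quad\text{and}\quad\Delta|L'-L|\leq|y'-y|.
\end{equation}
Let $c>0$ be a sufficiently small constant.
Two triples are in the same \emph{group} if they have the same $\ell$, their points $y$ lie in the same cube of a grid in $\R^{d+1}$ with cubes of diameter $c\ell$, and their points $b$ lie in the same cube of a grid in $\R^d$ with cubes of diameter $\ell$.

\begin{lemma}[Groups]
  \label{lem:groups}
  \begin{enumerate}
    \item If $F$ and $F'$ are in the same group, then $|a'-a|,|b'-b|\leq\ell$, $|u'-u|\lesssim\ell/R$, $R'\approx R$, and, provided $\ell\geq2$, $T'\approx T$. Furthermore,
    \begin{equation}
      \label{eqn:tie}
      0\leq|p'-x|^2-|p-x|^2\lesssim|p'-p|\,\ell r/R\quad\text{for }(p,p')=(a,a')\text{ and }(p,p')=(b,b').
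    \end{equation}
    \item There are $O(\Delta^d)$ groups with $\ell=1$, and each has $O(1)$ triples.
    \item Choose a triple from each group with $\ell\geq2$. For every $m\geq0$, the sum of $\ell^d$ over the chosen triples with $2^{-m-1}<\ell/T\leq2^{-m}$ is $O(\Delta^d)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose only that $\ell'=\ell$ and $|y'-y|\leq c\ell$.
  By \eqref{eqn:minty}, $|a'-a|\leq c\ell$ and $|L'-L|\leq c\ell/\Delta$.
  Since $x/M$ and $-\Delta/M$ are the coordinates of $L$, the vector $(a-x)/M$ changes by $O(c\ell/\Delta)$ as we pass from $F$ to $F'$.
  Its length is $r/M\approx R/\Delta$, so $R'\approx R$ and $|u'-u|\lesssim\ell/R$.
  The difference in \eqref{eqn:tie} equals $2M\ip{\hat p-\hat p'}L\leq2M\ip{\hat p-\hat p'}{L-L'}$, which proves that inequality.
  Next, $T$ is a $1$-Lipschitz function of $x$ and constant for $|x|\geq2\Delta$.
  Therefore any two triples satisfy
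  \begin{equation}
    \label{eqn:T}
    |T'-T|\lesssim\Delta|L'-L|\leq|y'-y|.
  \end{equation}
  This gives $T'\approx T$ for $\ell\geq2$ and proves~1.

  We claim that each cube of the grid in $\R^{d+1}$ gives rise to $O(1)$ groups.
  Since $|b'-a'|\lesssim R$ and $|u'-u|\lesssim\ell/R$, the point $b'$ is within $O(\ell)$ of the line through $x$ and $a$.
  Moreover, \eqref{eqn:tie} implies $0\leq|b'-x|-t\lesssim\ell$.
  To see this for $r\leq2\Delta$, use $|b'-b|\leq|b'-x|+t$; for $r>2\Delta$, use $|b'-b|\leq R$ and $t\geq r/2$.
  So $b'$ is within $O(\ell)$ of one of the two points $x\pm tu$.
  This proves the claim, and 2 follows.

  For 3, assign to each chosen triple the part of $S$ within distance $c\ell$ of $y$.
  Its area is $\Omega(\ell^d)$ because a ball of radius $\Delta$ touches $S$ from inside at $y$.
  If two of these parts meet, then $T'\approx T$ by \eqref{eqn:T}, and therefore $\ell'\approx\ell$.
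  Hence each point of $S$ lies in $O(1)$ parts.
\end{proof}

\begin{lemma}[Size of a Group]
  \label{lem:groupsize}
  A group that contains a triple with parameters $\ell\geq2$, $R$, $T$ has $O(\ell^d(\ell R/T)^e)$ triples.
\end{lemma}
\begin{proof}
  Write $\varphi=\ell/T\leq1$ and $K=R/T\geq1$, so that $\varphi R=K\ell\leq\Delta$.
  Up to constant factors, these numbers are the same for all triples in the group.

  \medskip\noindent\textsc{Step 1: a norm.}
  For a triple $F$ and a vector $X=(w,h)\in\R^d\times\R$, define
  \[
    X_*=2\Delta h-2\ip wa\quad\text{and}\quad\|X\|=|w|+\frac{|w_u|}\varphi+\frac{|X_*|}{\varphi R}.
  \]
  We have $|X|\lesssim\|X\|$.
  The norms defined by the triples in the group agree up to constant factors, since $|u'-u|\lesssim\varphi$ and $|a'-a|\leq\varphi R$.
  For another triple $F'$ in the group, we write from now on
  \[
    w=a'-a,\qquad v=b'-b,\qquad X=\hat a'-\hat a,\qquad Y=\hat b'-\hat b.
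  \]
  Then $X_*=|w|^2$ and $Y_*=|v|^2+2\ip v{b^\perp}+2(\tau-r)v_u$.

  We claim $\|X\|,\|Y\|\lesssim\ell$.
  By \eqref{eqn:tie}, $2rw_u+|w|^2=O(\ell^2r/R)$, so $|w_u|\lesssim\ell^2/R\leq\ell\varphi$, which settles $X$.
  Similarly, $|\tau v_u|\lesssim\ell^2r/R$.
  If $|\tau|\geq t/2$, this gives $|v_u|\lesssim\ell\varphi$ because $r/(Rt)\leq2/T$.
  If $|\tau|<t/2$, then $|b^\perp|\geq T/2$, so $\varphi\geq1/4$ and again $|v_u|\lesssim\ell\varphi$.
  Since $|\tau-r|\leq2R$, we get $|Y_*|\lesssim\ell\varphi R$, which settles $Y$.

  \medskip\noindent\textsc{Step 2: families.}
  Use one triple to fix linear coordinates in which the norm is Euclidean up to a constant factor.
  For $\gamma\in\{2,3\}$, a \emph{$\gamma$-family} consists of the triples in the group whose points $\gamma\hat a+\hat b$ lie in the same unit cube of the integer grid.
  These points lie on the boundary of the convex set $\gamma\conv\hat P+\conv\hat Q$ and in a ball of radius $O(\ell)$, so there are $O(\ell^d)$ families.
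  It thus suffices to prove that for every $F$, one of its two families has $O((K\ell)^e)$ members.
  Fix $F$ and use its norm.
  Every $F'$ in the $\gamma$-family of $F$ satisfies
  \begin{equation}
    \label{eqn:family}
    \|\gamma X+Y\|\lesssim1.
  \end{equation}

  \medskip\noindent\textsc{Step 3: a common slab.}
  The linear function $\Lambda=-\frac M{\varphi r}\ip\cdot L$ maps $Z=(z,h)$ to $z_u/\varphi+Z_*/(2\varphi r)$.
  Let $Z_0$ be the vector with $z=\varphi u$ and $(Z_0)_*=0$, so that $\|Z_0\|\leq2$ and $\Lambda(Z_0)=1$.
  Replacing $L$ by $L'$ changes $\Lambda$ by at most $O(\frac M{\varphi r}\cdot\frac{c\ell}\Delta)=O(c/K)$ in the dual norm.
  So there is a negative multiple, $\Lambda'$, of $\ip\cdot{L'}$ with $\Lambda'(Z_0)=1$, and $\delta'=\|\Lambda'-\Lambda\|\lesssim1/K$.
  Its unique minimizers in $\hat P$ and $\hat Q$ are $\hat a'$ and $\hat b'$, so $\delta'>0$ if $F'\neq F$.

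  Let $F'$ be in the $\gamma$-family of $F$.
  The numbers $\Lambda(X)$, $\Lambda(Y)$, $-\Lambda'(X)$, $-\Lambda'(Y)$ are non-negative, and $(\Lambda-\Lambda')(\gamma X+Y)\lesssim\delta'$ by \eqref{eqn:family}.
  Hence
  \begin{equation}
    \label{eqn:near}
    |\Lambda(X)|,\ |\Lambda(Y)|,\ |\Lambda'(X)|,\ |\Lambda'(Y)|\ \lesssim\ \delta'\ \lesssim\ 1/K.
  \end{equation}
  We may assume that the two families do not consist of $F$ alone.
  Let $F''$ be a member of their union that maximizes $\delta''$, and set $\xi=(\Lambda''-\Lambda)/\delta''$.
  For $F'$ in either family, $\Lambda''(X)\geq\Lambda''(\hat a''-\hat a)\geq-O(\delta'')$, by \eqref{eqn:near} applied to $F''$.
  Since $\Lambda(X)\lesssim\delta''$, we get $\xi(X)\geq-O(1)$.
  In the same way, $\xi(Y)\geq-O(1)$, and now \eqref{eqn:family} implies $\xi(X)=O(1)$.
  The function $\xi$ has dual norm $1$ and vanishes at $Z_0$.
  So there are a vector $\xi^\perp$ orthogonal to $u$ and a number $\xi_*$, with $|\xi^\perp|+|\xi_*|\approx1$, such that the members of \emph{both} families satisfy
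  \begin{equation}
    \label{eqn:slab}
    \ip w{\xi^\perp}+\xi_*\frac{|w|^2}{K\ell}=O(1).
  \end{equation}

  \medskip\noindent\textsc{Step 4: two spheres.}
  For $F'$ in the $\gamma$-family, \eqref{eqn:near} and \eqref{eqn:family} give
  \begin{equation}
    \label{eqn:subst}
    w_u=-\frac{|w|^2}{2r}+O(\varphi),\qquad v=-\gamma w+O(1),\qquad v_u=\frac{\gamma|w|^2}{2r}+O(\varphi).
  \end{equation}
  Set $\beta_\gamma=\gamma+\tau/r$, which lies in $[1,4]$.
  We claim that
  \begin{equation}
    \label{eqn:sphere}
    \beta_\gamma|w|^2-2\ip w{b^\perp}=O(\ell).
  \end{equation}
  If $r\leq2\Delta$, then the bound on $\Lambda(Y)$ in \eqref{eqn:near} reads $|v|^2+2\ip v{b^\perp}+2\tau v_u=O(\ell)$.
  Substituting \eqref{eqn:subst} and using $|\tau|\varphi\leq2\ell$, we get \eqref{eqn:sphere}.
  If $r>2\Delta$, then $T=R=\Delta$ and $\varphi R=\ell$, so \eqref{eqn:family} gives
  \[
    \gamma X_*+Y_*=\gamma|w|^2+|v|^2+2\ip v{b^\perp}+2(\tau-r)v_u=O(\ell).
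  \]
  Substituting \eqref{eqn:subst} and using $|\tau-r|\varphi\leq\ell$, we get \eqref{eqn:sphere} again.

  \medskip\noindent\textsc{Step 5: the count.}
  Eliminating $|w|^2$ from \eqref{eqn:slab} by means of \eqref{eqn:sphere} yields
  \[
    \ip w{m_\gamma}=O(1),\quad\text{with}\quad m_\gamma=\xi^\perp+\frac{2\xi_*}{\beta_\gamma K\ell}\,b^\perp.
  \]
  We have $|m_2-m_3|\approx|\xi_*|/K$ and $|\xi^\perp|\leq|m_2|+O(|\xi_*|/K)$.
  Hence $|m_\gamma|\gtrsim1/K$ for at least one $\gamma$, which we now fix.
  Put $p=b^\perp/\beta_\gamma$, so that $|p|\approx\ell$ and $|p|\leq r$.
  By \eqref{eqn:sphere}, $w$ is within $O(1)$ of the sphere with center $p$ that passes through $0$.
  By \eqref{eqn:subst} and \eqref{eqn:sphere}, it is within $O(1)$ of the hyperplane through $0$ with normal $u+p/r$.
  This normal forms an angle of at most $45^\circ$ with $u$, while $p$ and $m_\gamma$ are orthogonal to $u$.
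  It follows that $w$ is within $O(1)$ of a $(d-2)$-sphere of radius $\Theta(\ell)$, and more specifically of the part of this sphere in a slab of width $O(K)$ within its affine hull.

  For $d=3$, this part consists of at most two arcs of length $O(\sqrt{K\ell})$.
  For $d\geq4$, it is a band of area $O(K\ell^{d-3})$.
  The vectors $w$ are at distance at least $1$ from each other, so there are $O((K\ell)^e)$ of them.
  By \eqref{eqn:subst}, each leaves $O(1)$ choices for $v$.
\end{proof}

\begin{theorem}[Regions for Two Colors]
  \label{thm:pairs}
  We have $N_2\lesssim\Delta^{7/2}$ for $d=3$, and $N_2\lesssim\Delta^{2d-3}$ for $d\geq4$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:groups} and \ref{lem:groupsize}, the number of triples is at most a constant times $\Delta^d+\sum_{m\geq0}\Delta^d(2^{-m}\Delta)^e$.
  This is $O(\Delta^{d+e})$ because $e>0$.
\end{proof}

\subsection{Every Coloring Has a Mosaic of Bounded Size}
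\label{sec:3.3}

\begin{theorem}[Size for Bounded Spread]
  \label{thm:upper}
  Let $A\subseteq\R^d$ have spread $\Delta$, and let $\chi\colon A\to\{0,1,\ldots,s\}$ be any coloring.
  If $d=3$, then $\Del(\chi)$ has $O(\Delta^{7/2})$ cells for $s\leq1$ and $O(\Delta^{9/2})$ cells for $s\geq2$.
  If $d\geq4$, then it has $O(\Delta^{2d-3})$ edges and
  \[
    O\big(\Delta^{kd-\binom k2-2}\big)\ \text{cells, with } k=\min\{d,\lceil(d+s)/2\rceil\}.
  \]
\end{theorem}
\begin{proof}
  By Theorems~\ref{thm:pairs} and \ref{thm:step}, $N_k$ is at most a constant times $\Delta$ to the power $d+e+\sum_{j=3}^k(d-j+1)=kd-\binom k2-(d-1-e)$.
  Apply Lemma~\ref{lem:reduction}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Mosaics}
\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\delta=1/\Delta$ is small, and a set is \emph{separated} if its points are at distance $\Omega(\delta)$ from each other.
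A separated set of constant diameter has spread $O(\Delta)$.
We can make it dense by adding $\Theta(\Delta^d)$ grid points in a unit cube at some constant distance.

\subsection{Points near a Sphere Simulate Weights}
\label{sec:4.1}

\begin{lemma}[Simulation of Heights]
  \label{lem:simulate}
  Let $P_1,\ldots,P_k$ be separated subsets of the unit sphere in $\R^d$, with arbitrary heights, and suppose the overlay of their weighted tessellations has $Z$ regions.
  For every $s\geq k-1$, there is a dense set with spread $O(\Delta)$ and a coloring with $s+1$ colors whose chromatic Delaunay mosaic has at least $Z$ cells.
\end{lemma}
\begin{proof}
  Replace $p\in P_j$ by the point $a=(j+\varepsilon h(p))p$, with color $j-1$.
  For fixed $x$ and $\varepsilon\to0$,
  \[
    |a-\varepsilon x|^2=j^2-2j\varepsilon\,(\ip px-h(p))+O(\varepsilon^2).
  \]
  Choose an interior point $x$ in each region.
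  For small $\varepsilon>0$, the unique nearest points to $\varepsilon x$ in the $k$ color classes are those that define the region, so they span a simplex of the mosaic.
  Grid points outside the ball of radius $k+1$ do not interfere, whatever their colors.
\end{proof}

\subsection{Two Colors in Space Give a Superlinear Mosaic}
\label{sec:4.2}

The domains of the first color will be cones with a common apex.
Those of the second color will be arranged so that a ray from the apex passes through $\Omega(\Delta^{3/2})$ of them.

\begin{theorem}[Two Colors in Space]
  \label{thm:two}
  There are dense bi-colored sets in $\R^3$ with spread $O(\Delta)$ whose chromatic Delaunay mosaics have $\Omega(\Delta^{7/2})$ cells.
\end{theorem}
\begin{proof}
  We use points on the unit sphere whose latitude and longitude are multiples of $\delta$.
  Let $P$ consist of those with latitude in $[1,\frac54]$ and longitude in $[\frac12,1]$.
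  Let $Q=\{q_1,q_2,\ldots\}$ consist of those with latitude in $[0,\frac12]$ and longitude in $[0,1]$, sorted by increasing latitude and then by increasing longitude.
  Call $q_i$ a \emph{record} for $p\in P$ if $\ip p{q_i}>\ip p{q_j}$ for all $j<i$.

  If $p$ and $q$ have latitudes $\psi$ and $\theta$ and longitudes $\alpha$ and $\beta$, then
  \[
    \ip pq=\cos(\psi-\theta)-\cos\psi\cos\theta\,(1-\cos(\alpha-\beta)).
  \]
  Suppose $\alpha-\frac12\sqrt\delta\leq\beta\leq\alpha$.
  Then $q$ beats its predecessors at the same latitude, and $\ip pq\geq\cos(\psi-\theta)-\delta/8$.
  Points at lower latitudes achieve at most $\cos(\psi-\theta+\delta)\leq\cos(\psi-\theta)-\delta\sin\frac12$, which is smaller.
  So $q$ is a record.
  Each of the $\Omega(\Delta^2)$ points in $P$ thus has $\Omega(\Delta\cdot\sqrt\Delta)$ records.

  Give the points of $P$ height $0$ and $q_i$ height $M^{2i}$, with $M>3$ so large that $M\ip p{q_i-q_j}>1$ whenever $q_i$ is a record for $p$ and $j<i$.
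  For such $p$ and $q_i$, the point $x=M^{2i+1}p$ is interior to the domain of $p$.
  It is also interior to the domain of $q_i$, since $\ip{q_i-q_j}x>M^{2i}$ for $j<i$, and $M^{2j}-M^{2i}>2M^{2i+1}$ for $j>i$.
  The overlay has $\Omega(\Delta^{7/2})$ regions, and Lemma~\ref{lem:simulate} completes the proof.
\end{proof}

\subsection{Each Dimension Has Room for Another Color}
\label{sec:4.3}

\begin{lemma}[Stacking Domains]
  \label{lem:stack}
  Suppose $k-1$ weighted tessellations of $\R^{d-1}$ have an overlay with $Z$ regions, and regard their points as points in $\R^{d-1}\times\{0\}$.
  If the points of a finite set $P\subseteq\R^d$ have distinct last coordinates, then they can be given heights such that the overlay of the $k$ tessellations of $\R^d$ has at least $Z\cdot\#P$ regions.
\end{lemma}
\begin{proof}
  Write $p=(\bar p,p_d)$ and set $h(p)=Mp_d^2/2$.
  Choose an interior point $y$ in each of the $Z$ regions.
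  For $q\in P$ and $x=(y,Mq_d)$, we have
  \[
    \ip px-h(p)=\ip{\bar p}y-\tfrac M2(p_d-q_d)^2+\tfrac M2q_d^2.
  \]
  For large $M$, the unique maximizer is $p=q$.
  The other $k-1$ tessellations do not depend on the last coordinate of $x$.
\end{proof}

\begin{theorem}[Many Colors]
  \label{thm:many}
  For $d\geq2$ and $s\geq d-1$, there are dense sets in $\R^d$ with spread $O(\Delta)$ and colorings with $s+1$ colors whose chromatic Delaunay mosaics have $\Omega(\Delta^{\binom d2+1})$ cells.
\end{theorem}
\begin{proof}
  In the plane, let $P_1$ be $\Omega(\Delta)$ separated unit vectors with angles between $30^\circ$ and $60^\circ$, and set $h(p)=\ip p{(-1,0)}$.
  The open ray from $(-1,0)$ in direction $p$ is interior to the domain of $p$.
  Let $P_2$ be the mirror image across the vertical axis, with rays from $(1,0)$.
  Every ray of $P_1$ crosses every ray of $P_2$, so there are $\Omega(\Delta^2)$ regions.
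  For $j=3,\ldots,d$, apply Lemma~\ref{lem:stack} to a separated set of $\Omega(\Delta^{j-1})$ generic points on the unit sphere in $\R^j$.
  The resulting exponent is $2+\sum_{j=3}^d(j-1)=\binom d2+1$, and Lemma~\ref{lem:simulate} applies.
\end{proof}

With weights, the points need not stay near a sphere, and the same construction shows that Theorem~\ref{thm:step} is sharp.

\begin{theorem}[Weighted Overlays]
  \label{thm:weighted}
  For $1\leq k\leq d$, we have $W_k=\Theta(\Delta^{kd-\binom k2})$.
\end{theorem}
\begin{proof}
  The exponent is $d+(d-1)+\ldots+(d-k+1)$, so the upper bound follows from Theorem~\ref{thm:step}.
  For the lower bound, start with no tessellation and one region in $\R^{d-k}$.
  For $j=d-k+1,\ldots,d$, apply Lemma~\ref{lem:stack} to a generically rotated grid of $\Omega(\Delta^j)$ points in $\R^j$.
\end{proof}

\subsection{One Color Suffices from Dimension Four On}
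\label{sec:4.4}

Given a separated set in the unit ball, call a simplex spanned by its points \emph{good} if some sphere in the unit ball passes through its vertices and has all other points strictly outside.
Good simplices belong to the Delaunay mosaic, and they continue to do so if we add points outside the unit ball.

\begin{lemma}[Gaining Two Dimensions]
  \label{lem:two-dim}
  Let $d\geq3$.
  If a separated set in $\R^{d-2}$ has $Z$ good simplices with $k$ vertices, then there is a separated set in $\R^d$ that has $\Omega(\Delta^{d-1}Z)$ good simplices with $k+1$ vertices.
\end{lemma}
\begin{proof}
  Scale the given set by $1/2$ and map it by inverse stereographic projection to a separated set $P$ in the southern hemisphere of the unit sphere in $\R^{d-1}$.
  For each good simplex, $\sigma$, we get an affine function $g_\sigma$ on $\R^{d-1}$ that vanishes at the vertices of $\sigma$ and is positive at the other points of $P$ and on the closed northern hemisphere.
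  Let $q_1,\ldots,q_m$ be a separated set in the northern hemisphere, with $m=\Omega(\Delta^{d-2})$.
  Choose $M>2$ such that $g_\sigma(q_j)>\frac2Mg_\sigma(q_i)$ for all $\sigma,i,j$.

  In $\R^d=\R^{d-1}\times\R$, take $P\times\{0\}$ and the points $a_j=(\varrho_jq_j,\varepsilon M^j)$, with $\varrho_j>0$ defined by $|a_j|^2=1+2\varepsilon^2M^{2j}$.
  Note that $\varrho_j\to1$ as $\varepsilon\to0$.
  For given $\sigma$ and $i$, set $\lambda=M^{2i}/g_\sigma(\varrho_iq_i)$ and
  \[
    \Phi(y,z)=\tfrac12(|y|^2+z^2-1)+\varepsilon^2\lambda\,g_\sigma(y)-2\varepsilon M^iz.
  \]
  The zero set of $\Phi$ is a sphere, outside of which $\Phi$ is positive.
  On $P\times\{0\}$ we have $\Phi=\varepsilon^2\lambda g_\sigma$, which vanishes at the vertices of $\sigma$ and is positive at the other points.
  Furthermore,
  \[
    \Phi(a_j)=\varepsilon^2\big(M^{2j}+\lambda\,g_\sigma(\varrho_jq_j)-2M^{i+j}\big).
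  \]
  This is zero for $j=i$ and positive for $j>i$.
  For $j<i$ and small $\varepsilon$, it is positive because $\lambda g_\sigma(\varrho_jq_j)>2M^{2i-1}\geq2M^{i+j}$.
  So $\sigma$ and $a_i$ span a Delaunay simplex, and there are $mZ$ such simplices.

  Finally, take $\lfloor\Delta\rfloor$ copies of this set, translated by consecutive multiples of $\delta$ along the last axis.
  As $\varepsilon\to0$, the spheres of one copy converge to a unit sphere, and the points of all other copies converge to points strictly outside that sphere.
  For small $\varepsilon$, the simplices of all copies are therefore Delaunay simplices of the union, which is separated.
  Scaling by a constant makes them good.
\end{proof}

\begin{theorem}[One Color]
  \label{thm:one}
  For every $d\geq3$, there are dense sets in $\R^d$ with spread $O(\Delta)$ whose Delaunay mosaics have $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$ simplices.
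  There are also such sets whose Delaunay mosaics have $\Omega(\Delta^{2d-3})$ edges.
\end{theorem}
\begin{proof}
  A grid in $\R^j$ has $\Omega(\Delta^j)$ good vertices.
  For the first claim, start with $j=1$ or $j=2$, apply Lemma~\ref{lem:two-dim} repeatedly, and use $\lfloor d^2/4\rfloor=\lfloor(d-2)^2/4\rfloor+d-1$.
  For the second claim, start with $j=d-2$ and apply the lemma once.
\end{proof}

Together with Theorem~\ref{thm:upper}, this shows that the worst-case number of Delaunay edges is $\Theta(\Delta^{2d-3})$ for all $d\geq4$.
For $d\geq5$, this also exceeds the bound of $O(\Delta^{d+1})$ edges mentioned in passing in \cite[Section 6]{Eri05}.
Each simplex in Theorem~\ref{thm:one} is mono-chromatic with constant probability under a random coloring.
So for $d\geq4$, even the expected size of the chromatic Delaunay mosaic of a dense set can be superlinear.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
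\section{Discussion}
\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Beyond the plane, bounded spread limits the size of a chromatic Delaunay mosaic but does not make it linear.
Our bounds match for two colors in $\R^3$, for one color in $\R^4$, for the number of edges in dimensions $d\geq4$, and for weighted overlays.
The exact exponent for all $d$ and $s$ remains open, and we single out three questions.
\begin{itemize}
  \item Is the worst-case size for three colors in $\R^3$ of order $\Delta^4$?
  More generally, is $\binom d2+1$ the right exponent for $d$ or more colors?
  By Theorem~\ref{thm:weighted}, any improvement of Theorem~\ref{thm:step} has to use that the points are unweighted.
  \item Is $\lfloor d^2/4\rfloor+1$ the right exponent for one color?
  It is for $d\leq4$.
  For large $d$, our upper bound is about $3d^2/8$.
  \item The examples in Section~\ref{sec:4} have large empty balls and depend on extremely small perturbations.
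  How large can the mosaic be if the points are first perturbed at random and then colored by an adversary?
\end{itemize}

\end{document}
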